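\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D_\xi}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[Localization of nonconvex peridynamic energies]{A short proof of the localization theorem for nonconvex peridynamic energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

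\begin{document}

\begin{abstract}
Mengesha and Scott showed that, as the range of interaction shrinks, nonconvex bond-based peridynamic energies $\Gamma$-converge along a subsequence to a quasiconvex integral. Its density is frame-indifferent and vanishes exactly on the linear contractions. We give a short, self-contained proof. The density is defined at the outset by a minimum problem on the torus, and both $\Gamma$-convergence inequalities follow from one cut-off estimate. The argument needs no averaging over cut-off layers, no measure criterion and no integral representation theorem. We also show that the subsequence is unnecessary for rescalings of a fixed kernel but is necessary in general, and we include a short proof of the companion linearization theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let an elastic body fill a bounded open set $\Omega\subset\R^d$. In Silling's bond-based peridynamics \cite{Si}, two points $x$ and $x+\xi$ of the body are joined by a bond whose energy depends on its relative change of length. For a deformation $v:\Omega\to\R^d$ and an exponent $m\ge1$, put
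\[
\D v(x)=\frac{v(x+\xi)-v(x)}{|\xi|},\qquad s_m[v](x,\xi)=\frac{|\D v(x)|^m-1}{m}.
\]
Given a bond potential $w$, the stored energy is
\[
\iint_\Sigma w(\xi,s_m[v](x,\xi))\dd\xi\dd x,\qquad \Sigma=\{(x,\xi):x\in\Omega,\ x+\xi\in\Omega\}.
\]
Compression and extension are both penalized, so the energy is not convex in $v$.

Mengesha and Scott \cite{MS} studied two limits of such energies. For small displacements they obtained the quadratic energy of linear peridynamics. For potentials $\rho_n(\xi)\Phi(|s|)$ whose kernels concentrate at the origin, they obtained a local energy $\int_\Omega f_\infty(\nabla v)\dd x$ and determined the zero set of $f_\infty$. This second result, the localization theorem, occupies most of their paper and is our main concern.

Their proof follows the localization method of $\Gamma$-convergence, in which the limit is studied as a function of an open set. Subadditivity is proved by averaging over many cut-off layers. Inner regularity, superadditivity, locality and translation invariance are proved next. The De Giorgi--Letta criterion then gives a measure, and a representation theorem of Buttazzo--Dal Maso type \cite{BDM} gives a density. As this density is not explicit, its bounds need a further argument.

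We replace this scheme by two observations. The first is that shortening a bond costs a bounded amount of energy. For $W(z)=\Phi(||z|-1|)$,
\begin{equation}\label{eq:shorten}
W(tz)\le W(z)+\Phi(1)\qquad(0\le t\le1).
\end{equation}
Hence a perturbation can be cut off in any thin layer, even if its energy concentrates there. The second is that $f_\infty$ can be defined beforehand, as the least limiting energy of small periodic perturbations of a linear map. A perturbation of $v$ on a small cube, once cut off and repeated, is a competitor on the torus. This gives the lower bound. Conversely, an optimal perturbation on the torus has at most its average energy on some small cube, and that piece can be cut off and added to $v$. This gives the upper bound. The properties of $f_\infty$ then take a few lines each.

Section~\ref{sec:results} states the results and discusses earlier work. Section~\ref{sec:lin} treats linearization and is independent of what follows. The integral representation is proved in Section~\ref{sec:loc}, and the properties of the density in Section~\ref{sec:prop}. The appendix shows that the limit can depend on the shape of the kernels.

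\section{Statement of main results}\label{sec:results}

Throughout, $\omega=\xi/|\xi|$, $Y=(0,1)^d$, and $\fint$ denotes an average. For $\F\in\R^{d\times d}$ we write $|\F|$ for the Frobenius norm and $\ell_\F(x)=\F x$. Function spaces consist of $\R^d$-valued maps, except that cut-off functions and mollifiers are scalar. The space $L^p_\#$ consists of the $\Z^d$-periodic maps in $L^p_{\rm loc}(\R^d)$, with the norm of $L^p(Y)$. Positive constants $c,C$ may change from line to line. Energies are allowed to take the value $+\infty$.

We use two general facts about $\Gamma$-convergence in a metric space. Upper and lower $\Gamma$-limits are lower semicontinuous \cite[Proposition 6.8]{DM}. A sequence $\Gamma$-converges to $F$ if and only if each subsequence has a further subsequence that does \cite[Proposition 8.3]{DM}.

For the linearization theorem, let $w:\R^d\times[-1,\infty)\to[0,\infty)$ be a Carath\'eodory function. Assume that there are $0\le\rho\in L^1_{\rm loc}(\R^d)$ and $s_0>0$ such that
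\begin{equation}\label{eq:w}
\lim_{s\to0}\frac{w(\xi,s)}{s^2}=\frac{\rho(\xi)}2,\qquad w(\xi,s)\le C\rho(\xi)s^2\quad\text{for }|s|\le s_0.
\end{equation}
By Taylor's formula, the potentials of \cite[Theorem 2.1]{MS} satisfy \eqref{eq:w}. For a load $b\in L^2(\Omega)$ define
\begin{align*}
E_\eps(u)&=\frac1{\eps^2}\iint_\Sigma w(\xi,s_m[\mathrm{id}+\eps u])\dd\xi\dd x-\int_\Omega b\cdot u\dd x,\\
E_0(u)&=\frac12\iint_\Sigma\rho(\xi)(\omega\cdot\D u)^2\dd\xi\dd x-\int_\Omega b\cdot u\dd x.
\end{align*}

\begin{theorem}[Linearization]\label{thm:lin}
If $\Omega$ is a bounded Lipschitz domain and \eqref{eq:w} holds, then $E_\eps$ $\Gamma$-converges to $E_0$ in $L^2(\Omega)$ as $\eps\to0^+$.
\end{theorem}

For the localization theorem, fix $1<p<\infty$. Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and nondecreasing, with
\begin{equation}\label{eq:Phi}
C_0(a^p-1)\le\Phi(a)\le C_1(1+a^p),\qquad \Phi(a)=0\iff a=0,
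\end{equation}
where $C_0,C_1>0$. Let $\rho_n\ge0$ be radial kernels such that
\begin{equation}\label{eq:A}
\int_{\R^d}\rho_n\dd\xi=1,\qquad\lim_{n\to\infty}\int_{|\xi|>\delta}\rho_n\dd\xi=0\quad\text{for every }\delta>0.\tag{A}
\end{equation}
With $W(z)=\Phi(||z|-1|)$, the energies are
\[
F_n(v)=\iint_\Sigma\rho_n(\xi)\,W(\D v(x))\dd\xi\dd x,\qquad v\in L^p(\Omega).
\]
Of the bounded open set $\Omega$ we ask only that
\begin{equation}\label{eq:D}
\text{the restrictions of maps in $C_c^\infty(\R^d)$ are dense in $W^{1,p}(\Omega)$.}\tag{D}
\end{equation}
This holds for Lipschitz domains, and more generally for extension domains and for domains with continuous boundary.

\begin{theorem}[Localization]\label{thm:main}
Assume \eqref{eq:Phi}, \eqref{eq:A} and \eqref{eq:D}. There are a subsequence and a continuous quasiconvex function $f_\infty:\R^{d\times d}\to[0,\infty)$, both independent of $\Omega$, such that along the subsequence $F_n$ $\Gamma$-converges in $L^p(\Omega)$ to
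\[
F_\infty(v)=\begin{cases}\displaystyle\int_\Omega f_\infty(\nabla v)\dd x,&v\in W^{1,p}(\Omega),\\ +\infty,&\text{otherwise}.\end{cases}
\]
The density has the following properties:
\begin{enumerate}
\item[(i)] $c|\F|^p-C\le f_\infty(\F)\le C(1+|\F|^p)$;
\item[(ii)] $f_\infty(\mathbb U\F)=f_\infty(\F)$ for every orthogonal matrix $\mathbb U$;
\item[(iii)] $f_\infty(\F)=0$ if and only if $\F^T\F\le\mathbb I$.
\end{enumerate}
If $\rho_n=\delta_n^{-d}\rho(\cdot/\delta_n)$ for a fixed kernel $\rho$ and $\delta_n\to0$, the whole sequence converges.
\end{theorem}

Apart from its last sentence, this is \cite[Theorem 2.2]{MS}. Three points of the printed statement have to be made precise. First, its lower bound is written $C(|\F|^p-1)$. Two constants are needed, because $f_\infty(\mathbb I)=0$ and $|\mathbb I|=\sqrt d$. Second, it names no regularity of $\Omega$, although \eqref{eq:D} is used in \cite[Proposition 5.1]{MS}. Some condition is needed, because $F_n$ does not distinguish a slit disc from a disc, whereas $W^{1,p}$ does. (Likewise, the Lipschitz condition of Theorem~\ref{thm:lin} enters through \cite[Theorem 3.3]{MS}.) Third, the subsequence is extracted in \cite[Section 4]{MS} but is not mentioned in the statement. It cannot be dropped.

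\begin{proposition}\label{prop:example}
For $d=3$ and $p=2$ there are $\Phi$ and $\rho_n$ satisfying \eqref{eq:Phi} and \eqref{eq:A} for which the whole sequence $F_n$ has no $\Gamma$-limit.
\end{proposition}

We turn to earlier work. The kernels \eqref{eq:A} are those of Bourgain, Brezis and Mironescu \cite{BBM}. Ponce \cite{Po} and Bellido, Mora-Corral and Pedregal \cite{BMP} identified $\Gamma$-limits under convexity-type conditions. The localization method was applied to lattice energies in \cite{AC} and to energies of convolution type in \cite{AABPT}, and it remains the starting point of recent work such as \cite{Bru}. We know of no earlier proof of the localization theorem at this generality other than that of \cite{MS}.

Several of our ingredients have precedents. Cutting off and repeating periodically is classical in homogenization \cite{Mu}. Formula \eqref{eq:frho} below is a nonlocal multi-cell formula of the kind found in \cite{AABPT}, where long bonds are also removed by truncation. Defining the limit by optimal approximations of a linear map on a cube is the approach of Nguyen \cite{Ng} and of Lin, Yang, Yang, Yuan and Zhang \cite{LYYYZ} to other nonconvex nonlocal functionals. The latter paper also contains a single-layer cut-off estimate for its functionals. Those problems are scalar and obey exact scaling laws, which a general sequence $\rho_n$ lacks. Here \eqref{eq:shorten} provides the cut-off estimate, and the pigeonhole principle on the torus takes the place of scaling.

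For Theorem~\ref{thm:lin} we keep the plan of \cite{MS} and only shorten its steps. Convergence of minimizers in that regime, under further hypotheses, was recently proved by Scott \cite{Sc}.

\section{The small-displacement limit}\label{sec:lin}

Let $H=L^2(\R^d\times\R^d;\rho(\xi)\dd\xi\dd x)$ and $Tu=\one_\Sigma\,\omega\cdot\D u$. Then $E_0(u)$ is finite exactly when $Tu\in H$.

\begin{lemma}\label{lem:dense}
If $u\in L^2(\Omega)$ and $Tu\in H$, there are $u_\delta\in C_c^\infty(\R^d)$ such that $u_\delta\to u$ in $L^2(\Omega)$ and $Tu_\delta\to Tu$ in $H$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Extend $u$ by zero. Since $\Omega$ is Lipschitz, $\overline\Omega$ is covered by finitely many open balls $B$, each having an open cone $\mathcal C$ such that $(\Omega\cap B)+h\subset\Omega$ for all sufficiently small $h\in\mathcal C$. For a smooth cut-off $\zeta$,
\[
T(\zeta u)=\zeta(x)\,Tu+\one_\Sigma\,(\omega\cdot u(x+\xi))\,\D\zeta\in H,
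\]
because $\rho\in L^1_{\rm loc}$ and $\Sigma$ is bounded. By a partition of unity we may thus assume that $\dist(\supp u,\R^d\setminus B)>2r>0$ for one of the balls.

Take mollifiers $\eta_\delta$ supported in $\mathcal C\cap B(0,\delta)$ and set $u_\delta(x)=\int\eta_\delta(h)u(x+h)\dd h$. Then $u_\delta\to u$ in $L^2$, so $Tu_\delta\to Tu$ in $H$ on the region $|\xi|\ge r$. For small $\delta<r$ and $(x,\xi)\in\Sigma$ with $|\xi|<r$, we have
\[
Tu_\delta(x,\xi)=\int\eta_\delta(h)\,Tu(x+h,\xi)\dd h.
\]
Indeed, if $x$ and $x+\xi$ lie in $B$, then $(x+h,\xi)\in\Sigma$, and otherwise both sides vanish. The right side tends to $Tu$ in $H$, since translation in $x$ is continuous on $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
The load term is continuous, so we take $b=0$. The function $z\mapsto(|z|^m-1)/m$ vanishes at the unit vector $\omega$ and has gradient $\omega$ there. Hence, if $u_\eps\to u$ almost everywhere along a sequence $\eps\to0$, then $s_m[\mathrm{id}+\eps u_\eps]/\eps\to\omega\cdot\D u$ almost everywhere on $\Sigma$. By \eqref{eq:w},
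\[
\eps^{-2}w(\xi,s_m[\mathrm{id}+\eps u_\eps])\to\tfrac12\rho(\xi)(\omega\cdot\D u)^2\quad\text{a.e. on }\Sigma.
\]
Fatou's lemma, applied along subsequences, gives the lower bound.

If $u\in C_c^\infty(\R^d)$, then $|s_m[\mathrm{id}+\eps u]|\le C\eps$. For small $\eps$ the integrands are therefore dominated by $C\rho$, and $E_\eps(u)\to E_0(u)$. Lemma~\ref{lem:dense} and the lower semicontinuity of the upper $\Gamma$-limit extend the upper bound to all $u$ with $E_0(u)<\infty$.
\end{proof}

\section{The vanishing-horizon limit}\label{sec:loc}

In this section we construct $f_\infty$ and prove the $\Gamma$-convergence asserted in Theorem~\ref{thm:main}. By \eqref{eq:Phi},
\begin{equation}\label{eq:growth}
c|z|^p-C\le W(z)\le C(1+|z|^p).
\end{equation}
The only other property of $W$ needed in this section is the following.

\begin{lemma}\label{lem:W}
For each $\theta\in(0,1)$ there is $C_\theta$ such that, for all $y,z\in\R^d$ and $t\in[0,1]$,
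\begin{equation}\label{eq:key}
W(tz+y)\le(1+\theta)W(z)+\theta+C_\theta\big(|y|^p+\one_{\{t<1\}}\big).
\end{equation}
\end{lemma}

\begin{proof}
By convexity and monotonicity, the slopes of $\Phi$ on $[0,a]$ lie between $0$ and $\Phi(2a+1)/(a+1)\le C(1+a)^{p-1}$. Thus
\[
W(z+y)\le W(z)+C(1+|z|+|y|)^{p-1}|y|.
\]
Young's inequality and $1+|z|^p\le C(1+W(z))$ give the case $t=1$. For $t<1$, apply that case at $tz$ and use \eqref{eq:shorten}. The latter holds because $W(tz)\le W(z)$ when $|tz|\ge1$, and $W(tz)\le\Phi(1)$ when $|tz|<1$.
\end{proof}

Define the energy at a point and the energy on the torus by
\[
e_n[v](x)=\int_{\R^d}\rho_n(\xi)W(\D v(x))\dd\xi,\qquad G_n(\F,u)=\int_Ye_n[\ell_\F+u]\dd x\quad(u\in L^p_\#).
\]

\begin{lemma}\label{lem:cell}
There are a subsequence and a continuous function $f_\infty$, with $0\le f_\infty(\F)\le C(1+|\F|^p)$, such that along the subsequence and for every $\F$:
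\begin{enumerate}
\item[(a)] $\liminf_nG_n(\F,u_n)\ge f_\infty(\F)$ whenever $u_n\to0$ in $L^p_\#$;
\item[(b)] $G_n(\F,u_n)\to f_\infty(\F)$ for some sequence $u_n\to0$ in $L^p_\#$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\mathbb N$ let
\[
f_{n,j}(\F)=\inf\{G_n(\F,u):u\in L^p_\#,\ \|u\|_{L^p(Y)}\le1/j\}.
\]
Testing with $u=0$ gives $0\le f_{n,j}(\F)\le C(1+|\F|^p)$. By \eqref{eq:key} with $t=1$,
\[
f_{n,j}(\F')\le(1+\theta)f_{n,j}(\F)+\theta+C_\theta|\F'-\F|^p\qquad(0<\theta<1).
\]
So the family $\{f_{n,j}\}$ is bounded and equicontinuous on bounded sets. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence $f_j=\lim_nf_{n,j}$ exists for every $j$. The $f_j$ increase with $j$, and we set
\begin{equation}\label{eq:f}
f_\infty(\F)=\lim_{j\to\infty}\lim_{n\to\infty}f_{n,j}(\F).
\end{equation}
This function inherits the bound and the continuity. Property (a) holds because, for each $j$, eventually $\|u_n\|_{L^p(Y)}\le1/j$. For (b), let $j_n\to\infty$ so slowly that $f_{n,j_n}(\F)\le f_\infty(\F)+1/j_n$ for large $n$, and take almost minimizers.
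\end{proof}

\begin{theorem}[Integral representation]\label{thm:rep}
Along the subsequence of Lemma~\ref{lem:cell}, $F_n$ $\Gamma$-converges in $L^p(\Omega)$ to the functional $F_\infty$ with density \eqref{eq:f}.
\end{theorem}

We first discard the long bonds. By \eqref{eq:A} there are $r_n\to0$ such that $r_n^{-p}\int_{|\xi|\ge r_n}\rho_n\to0$. By \eqref{eq:growth}, the bonds with $|\xi|\ge r_n$ contribute to $F_n(v)$ at most
\[
C\big(|\Omega|+r_n^{-p}\|v\|_{L^p(\Omega)}^p\big)\int_{|\xi|\ge r_n}\rho_n\dd\xi.
\]
This tends to zero uniformly on bounded subsets of $L^p$, and the same is true for $G_n(\F,\cdot)$. Removing these bonds changes neither the $\Gamma$-limits nor (a) and (b). \emph{For the rest of this section we therefore assume that $\rho_n$ vanishes outside $B(0,r_n)$}, and that its mass is at most $1$ and tends to $1$.

If $g$ is of class $W^{1,p}$ near a compact set $K$, then $\|\D g\|_{L^p(K)}\le\|\nabla g\|_{L^p(K+B(0,r_n))}$ for $|\xi|<r_n$ and large $n$. Consequently,
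\begin{equation}\label{eq:dq}
\int_K\int_{\R^d}\rho_n|\D g|^p\dd\xi\dd x\le\int_K|\nabla g|^p\dd x+o(1).
\end{equation}
The next lemma transfers a small perturbation from one map to another.

\begin{lemma}[Cut-off]\label{lem:cut}
Let $Q$ be an open cube, let $N$ be an open set containing $\overline Q$, and let $g,h\in W^{1,p}(N)$. For each $\theta\in(0,1)$ there is $\chi\in C_c^\infty(Q)$, $0\le\chi\le1$, such that whenever $u_n\to0$ in $L^p(N)$,
\[
\int_Qe_n[g+\chi u_n]\dd x\le(1+\theta)\int_Qe_n[h+u_n]\dd x+2\theta|Q|+3^pC_\theta\int_Q|\nabla g-\nabla h|^p\dd x+o(1).
\]
\end{lemma}

\begin{proof}
Choose an open cube $Q'\Subset Q$ so large that $S=\overline Q\setminus Q'$ satisfies
\[
3^pC_\theta\int_S(1+|\nabla h|^p)\dd x\le\theta|Q|,
\]
and let $\chi=1$ on $Q'$. The product rule for differences gives
\[
\D(g+\chi u_n)=\chi(x)\,\D(h+u_n)+y,\qquad y=\D(g-h)+(1-\chi(x))\,\D h+u_n(x+\xi)\,\D\chi.
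\]
Apply \eqref{eq:key} with $t=\chi(x)$ and $z=\D(h+u_n)$, and integrate against $\rho_n(\xi)\dd\xi\dd x$. Within $Q$, the functions $\one_{\{\chi<1\}}$ and $1-\chi$ vanish outside $S$. By \eqref{eq:dq},
\[
\int_Q\int_{\R^d}\rho_n|y|^p\dd\xi\dd x\le3^p\Big(\int_Q|\nabla g-\nabla h|^p\dd x+\int_S|\nabla h|^p\dd x+\|\nabla\chi\|_\infty^p\|u_n\|_{L^p(N)}^p\Big)+o(1).
\]
The term containing $u_n$ tends to zero, and the choice of $S$ completes the proof.
\end{proof}

The domain of the limit is identified by a known mollification argument \cite{Bre,Po}.

\begin{lemma}\label{lem:sob}
If $v_n\to v$ in $L^p(\Omega)$ and $\liminf_nF_n(v_n)<\infty$, then $v\in W^{1,p}(\Omega)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $F_n(v_n)$ is bounded. Let $U\Subset\Omega$ be open, and let $\eta_\delta$ be a standard mollifier with $2\delta<\dist(U,\partial\Omega)$. Once $r_n<\delta$, Jensen's inequality and \eqref{eq:growth} give
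\[
\int_U\int_{\R^d}\rho_n|\D(\eta_\delta*v_n)|^p\dd\xi\dd x\le\iint_\Sigma\rho_n|\D v_n|^p\dd\xi\dd x\le C,
\]
with $C$ independent of $U$ and $\delta$. Near $\overline U$ we have $\eta_\delta*v_n\to\eta_\delta*v$ in $C^1$. As $\rho_n$ is radial, the left side tends to $\int_U\fint_{\Sp^{d-1}}|\nabla(\eta_\delta*v)\,\omega|^p\dd\omega\dd x$. By equivalence of norms on $\R^{d\times d}$,
\begin{equation}\label{eq:norm}
\fint_{\Sp^{d-1}}|\F\omega|^p\dd\omega\ge c|\F|^p.
\end{equation}
Thus $\|\nabla(\eta_\delta*v)\|_{L^p(U)}\le C$ for all such $U$ and $\delta$. Since $p>1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
By Lemma~\ref{lem:sob} it suffices to consider $v\in W^{1,p}(\Omega)$. Fix $\theta\in(0,1)$ and $k\in\mathbb N$. Let $\mathcal Q_k$ be the finite family of grid cubes $(i+Y)/k$, $i\in\Z^d$, whose closures lie in $\Omega$, and let $\Omega_k$ be their union. Set
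\[
\F_Q=\fint_Q\nabla v\dd x,\qquad R_k=2\theta|\Omega|+3^pC_\theta\sum_{Q\in\mathcal Q_k}\int_Q|\nabla v-\F_Q|^p\dd x.
\]
As $k\to\infty$, we have $|\Omega\setminus\Omega_k|\to0$ and $\sum_Q\F_Q\one_Q\to\nabla v$ in $L^p(\Omega)$. Since $f_\infty$ is continuous with $p$-growth,
\begin{equation}\label{eq:riemann}
\sum_{Q\in\mathcal Q_k}|Q|f_\infty(\F_Q)\to F_\infty(v),\qquad R_k\to2\theta|\Omega|.
\end{equation}

\smallskip\noindent\underline{Step 1} (Lower bound). Let $v_n\to v$ in $L^p(\Omega)$. For $Q\in\mathcal Q_k$, apply Lemma~\ref{lem:cut} with
\[
g=\ell_{\F_Q},\qquad h=v,\qquad u_n=v_n-v.
\]
Extend $\chi u_n$ from $Q$ to a $k^{-1}\Z^d$-periodic map $\tilde u_n$. Then $\tilde u_n\to0$ in $L^p_\#$. Once $r_n<\dist(\supp\chi,\partial Q)$, we have $\tilde u_n=\chi u_n$ on $Q+B(0,r_n)$, so by periodicity
\[
\int_Qe_n[\ell_{\F_Q}+\chi u_n]\dd x=|Q|\,G_n(\F_Q,\tilde u_n).
\]
Also $\sum_Q\int_Qe_n[v_n]\dd x\le F_n(v_n)$ for large $n$, because $\Omega_k\Subset\Omega$. Summing the inequality of Lemma~\ref{lem:cut} over $Q$ and using Lemma~\ref{lem:cell}(a), we obtain
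\[
\sum_{Q\in\mathcal Q_k}|Q|f_\infty(\F_Q)\le(1+\theta)\liminf_nF_n(v_n)+R_k.
\]
Let $k\to\infty$ and then $\theta\to0$. By \eqref{eq:riemann}, $F_\infty(v)\le\liminf_nF_n(v_n)$.

\smallskip\noindent\underline{Step 2} (Upper bound). The upper $\Gamma$-limit $F''$ is lower semicontinuous in $L^p(\Omega)$, and $F_\infty$ is continuous on $W^{1,p}(\Omega)$. By \eqref{eq:D}, it suffices to prove $F''(v)\le F_\infty(v)$ for $v\in C_c^\infty(\R^d)$.

For $Q\in\mathcal Q_k$, let $u_n^Q$ be the sequence of Lemma~\ref{lem:cell}(b) for $\F_Q$. One of the $k^d$ grid cubes in $Y$ carries at most the fraction $k^{-d}=|Q|$ of the energy $G_n(\F_Q,u_n^Q)$. Translating $u_n^Q$, which does not change its norm, we move that cube to $Q$. Then
\[
\int_Qe_n[\ell_{\F_Q}+u_n^Q]\dd x\le|Q|f_\infty(\F_Q)+o(1).
\]
Apply Lemma~\ref{lem:cut} with the roles reversed,
\[
g=v,\qquad h=\ell_{\F_Q},\qquad u_n=u_n^Q,
\]
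and call the cut-off $\chi_Q$. The maps $v_n=v+\sum_Q\chi_Qu_n^Q$ converge to $v$ in $L^p(\Omega)$. For large $n$, no bond that meets $\supp\chi_Q$ leaves $Q$. Hence $e_n[v_n]=e_n[v+\chi_Qu_n^Q]$ on $Q$, and $e_n[v_n]=e_n[v]\le C(1+\|\nabla v\|_\infty^p)$ outside $\Omega_k$. Since $F_n(v_n)\le\int_\Omega e_n[v_n]\dd x$, it follows that
\[
F''(v)\le(1+\theta)\sum_{Q\in\mathcal Q_k}|Q|f_\infty(\F_Q)+R_k+C(1+\|\nabla v\|_\infty^p)\,|\Omega\setminus\Omega_k|.
\]
Again let $k\to\infty$ and then $\theta\to0$.
\end{proof}

\section{Properties of the limit density}\label{sec:prop}

We return to the original, untruncated kernels. Together with Theorem~\ref{thm:rep}, the three propositions below prove Theorem~\ref{thm:main}.

\subsection{Bounds and frame indifference}

Let $V(z)=\Phi((|z|-1)_+)$. This function is convex, and $c|z|^p-C\le V(z)\le W(z)$.

\begin{proposition}\label{prop:bounds}
Properties \textup{(i)} and \textup{(ii)} hold, and
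\begin{equation}\label{eq:bounds}
\fint_{\Sp^{d-1}}V(\F\omega)\dd\omega\le f_\infty(\F)\le\overline W(\F):=\fint_{\Sp^{d-1}}W(\F\omega)\dd\omega.
\end{equation}
\end{proposition}

\begin{proof}
For $u\in L^p_\#$ we have $\int_Y\D u\dd x=0$. Jensen's inequality in $x$ therefore gives $G_n(\F,u)\ge\fint V(\F\omega)\dd\omega$. Moreover $G_n(\F,0)=\overline W(\F)$. By \eqref{eq:f} this proves \eqref{eq:bounds}, and (i) follows from \eqref{eq:norm}. Property (ii) follows from \eqref{eq:f} and the identity $G_n(\mathbb U\F,\mathbb Uu)=G_n(\F,u)$.
\end{proof}

\subsection{Quasiconvexity and the zero set}

We use the classical fact that a finite quasiconvex function is convex along rank-one lines \cite[Theorem 5.3]{Da}.

\begin{proposition}
The density $f_\infty$ is quasiconvex, and \textup{(iii)} holds.
\end{proposition}

\begin{proof}
Extend $\phi\in W_0^{1,\infty}(Y)$ periodically. The maps $\ell_\F+j^{-1}\phi(j\,\cdot)$ converge uniformly to $\ell_\F$. Being a $\Gamma$-limit, $F_\infty$ is lower semicontinuous. Taking $\Omega=Y$, we get $f_\infty(\F)\le\int_Yf_\infty(\F+\nabla\phi)\dd x$, which is quasiconvexity.

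If $f_\infty(\F)=0$, then \eqref{eq:bounds} forces $V(\F\omega)=0$ for all unit vectors $\omega$. This means $|\F\omega|\le1$, that is, $\F^T\F\le\mathbb I$.

Conversely, such a matrix can be written $\F=\mathbb U\diag(\lambda)\mathbb U'$, with $\mathbb U,\mathbb U'$ orthogonal and $\lambda\in[0,1]^d$. The nonnegative function $t\mapsto f_\infty(\mathbb U\diag(t)\mathbb U')$ is convex in each $t_i$. It vanishes on $\{-1,1\}^d$, since $\overline W$ vanishes on orthogonal matrices. Hence it vanishes on $[-1,1]^d$.
\end{proof}

\subsection{Rescalings of a fixed kernel}

For a radial kernel $\rho\ge0$ of mass one, let $e[v](x)=\int\rho(\xi)W(\D v(x))\dd\xi$ and
\begin{equation}\label{eq:frho}
f_\rho(\F)=\inf\Big\{\fint_{LY}e[\ell_\F+u]\dd x:\ L>0,\ u\in L^p_{\rm loc}(\R^d)\text{ is $L\Z^d$-periodic}\Big\}.
\end{equation}

\begin{proposition}\label{prop:scaled}
If $\rho_n=\delta_n^{-d}\rho(\cdot/\delta_n)$ with $\delta_n\to0$, the whole sequence $F_n$ $\Gamma$-converges, and $f_\infty=f_\rho$.
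\end{proposition}

\begin{proof}
It suffices to show that $f_\infty=f_\rho$ for every subsequence as in Lemma~\ref{lem:cell}. For $u\in L^p_\#$, the map $\delta_n^{-1}u(\delta_n\,\cdot)$ is admissible in \eqref{eq:frho} and has mean energy $G_n(\F,u)$. So $f_\infty\ge f_\rho$.

Conversely, let $u$ be admissible with finite energy. Then $v_n=\ell_\F+\delta_nu(\cdot/\delta_n)\to\ell_\F$ in $L^p(\Omega)$, and
\[
F_n(v_n)\le\int_\Omega e[\ell_\F+u](x/\delta_n)\dd x\to|\Omega|\fint_{LY}e[\ell_\F+u]\dd x.
\]
The lower bound of Theorem~\ref{thm:rep} gives $f_\infty\le f_\rho$.
\end{proof}

\begin{remark}
The variants stated in \cite{MS} for subdomains and for general strains need no new argument. Condition \eqref{eq:D} was used only to approximate $v$ in Step~2. So for $v\in W^{1,p}(\Omega)$ and any open $A\subset\Omega$, the energies restricted to $A$ have $\Gamma$-limit $\int_Af_\infty(\nabla v)\dd x$ at $v$. For the strain $s_m$, take $W(z)=\Phi(||z|^m-1|/m)$ and $V(z)=\Phi((|z|^m-1)_+/m)$. Then \eqref{eq:growth}, \eqref{eq:key} and the arguments based on them hold with $mp$ in place of $p$.
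\end{remark}

\appendix
\section{Dependence of the limit on the kernel}

This appendix is not used in the proof of Theorem~\ref{thm:main}. We construct a linear map that minimizes \eqref{eq:frho} for one kernel and is unstable for another. The argument combines convexity in squared lengths, familiar from membrane theory \cite{Pi}, with a plane-wave stability test as in \cite{Si}.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Averages $\fint$ without a domain are taken over $\Sp^2$, on which $|\omega_1|$ is uniformly distributed in $[0,1]$.

\smallskip\noindent\underline{Step 1} (The potential and the matrix). For $\mu\in[0,1]$ let
\[
I(\mu)=\fint\Big(1-\frac1{(4\omega_1^2+\mu^2\omega_2^2)^{1/2}}\Big)(1-\cos2\pi\omega_1)\dd\omega.
\]
Symmetrizing under $t\mapsto1-t$ shows that
\[
I(0)=\int_0^1\Big(1-\frac1{2t}\Big)(1-\cos2\pi t)\dd t=\int_0^1\Big(1-\frac1{4t(1-t)}\Big)(1-\cos2\pi t)\dd t<0.
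\]
By dominated convergence we can fix $\mu\in(0,1)$ with $I(\mu)<0$. For a small $\eps\in(0,1)$, set
\[
M=\eps^{-5/2},\qquad\Phi(a)=a^2+M\big((a+1)^2-4\big)_+,\qquad\F=\diag(2+\eps,\mu,0).
\]
Then $\Phi$ is convex and nondecreasing and satisfies \eqref{eq:Phi} with $p=2$. Moreover $W(z)=\psi(|z|^2)$, where $\psi(s)=(\sqrt s-1)^2+M(s-4)_+$ is convex. The right derivative of $\psi$ at $|\F\omega|^2$ is
\[
\sigma(\omega)=1-\frac1{|\F\omega|}+M\one_K(\omega),\qquad K=\{\omega\in\Sp^2:|\F\omega|\ge2\}.
\]
Since $|\F\omega|\ge\mu(\omega_1^2+\omega_2^2)^{1/2}$, we have $\fint|\F\omega|^{-1}\dd\omega\le C_\mu<\infty$, uniformly in $\eps$.

From $(2+\eps)^2\omega_1^2\le|\F\omega|^2\le(2+\eps)^2\omega_1^2+1-\omega_1^2$ we get
\[
\{|\omega_1|\ge1-\eps/3\}\subset K\subset\{|\omega_1|\ge1-\eps\}.
\]
Integrating over these caps gives, for all $\kappa\in\R^3$,
\begin{equation}\label{eq:caps}
\fint\one_K\,(\kappa\cdot\omega)^2\dd\omega\ge\frac{\eps^2}{36}|\kappa|^2,\qquad\fint\one_K\,(1-\cos2\pi\omega_1)\dd\omega\le7\eps^3.
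\end{equation}
Let $J(r)=\fint\sigma(\omega)(1-\cos2\pi r\omega_1)\dd\omega$. By the second estimate, $J(1)\to I(\mu)$ as $\eps\to0$. We fix $\eps$ so small that $J(1)<0$ and $M\eps^2/36\ge C_\mu$.

\smallskip\noindent\underline{Step 2} (A stable kernel). Let $\rho(\xi)=e^{-|\xi|}/(8\pi)$, and let $u$ be admissible in \eqref{eq:frho}, with Fourier series $\sum_\kappa\hat u_\kappa e^{i\kappa\cdot x}$. Since $\psi$ is convex and $\D u$ has mean zero,
\[
\fint_{LY}W(\F\omega+\D u)\dd x\ge W(\F\omega)+\sigma(\omega)\fint_{LY}|\D u|^2\dd x.
\]
Integrate against $\rho$, using Parseval's identity and $\int_0^\infty e^{-r}(1-\cos rt)\dd r=t^2/(1+t^2)$. This yields
\[
\fint_{LY}e[\ell_\F+u]\dd x\ge\overline W(\F)+\sum_\kappa|\hat u_\kappa|^2\fint\sigma(\omega)\frac{(\kappa\cdot\omega)^2}{1+(\kappa\cdot\omega)^2}\dd\omega.
\]
The fraction lies between $(\kappa\cdot\omega)^2/(1+|\kappa|^2)$ and $|\kappa|^2/(1+|\kappa|^2)$. By \eqref{eq:caps}, the last average is therefore at least
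\[
\frac{|\kappa|^2}{1+|\kappa|^2}\Big(\frac{M\eps^2}{36}-C_\mu\Big)\ge0.
\]
Hence $f_\rho(\F)=\overline W(\F)$.

\smallskip\noindent\underline{Step 3} (An unstable kernel). As $J$ is continuous, it is negative on some interval $[1,R]$ with $R>1$. Let $\tilde\rho$ be the normalized indicator function of the shell $1<|\xi|<R$. Test \eqref{eq:frho} with $u(x)=(0,0,\sqrt\tau\sin2\pi x_1)$. This field is orthogonal to the range of $\F$, so
\[
|\F\omega+\D u|^2=|\F\omega|^2+\tau q(x,\xi),
\]
where $q\ge0$ is bounded and $\int_Yq\dd x=(1-\cos2\pi\xi_1)/|\xi|^2$. At $\tau=0$ the mean energy is $\overline W(\F)$. By convexity of $\psi$ and monotone convergence, its right derivative there is
\[
\int_{\R^3}\tilde\rho(\xi)\,|\xi|^{-2}J(|\xi|)\dd\xi<0.
\]
Hence $f_{\tilde\rho}(\F)<\overline W(\F)=f_\rho(\F)$.

Finally, let $\rho_n=n^3\rho(n\,\cdot)$ for even $n$ and $\rho_n=n^3\tilde\rho(n\,\cdot)$ for odd $n$. These kernels satisfy \eqref{eq:A}. By Proposition~\ref{prop:scaled}, the even and odd subsequences of $F_n$ have different $\Gamma$-limits at $\ell_\F$.
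\end{proof}

\end{document}
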